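\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N_0}
\newcommand{\Fib}{\mathsf F}
\newcommand{\A}{\mathcal A}
\numberwithin{equation}{section}
\title{A growth ratio in every genus for numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Write $n_g$ for the number of numerical semigroups with $g$ gaps.
We prove that $n_{g+1}\ge\frac32n_g$ for every $g\ge1$. This strengthens
Liu's theorem that $n_{g+1}\ge n_g$, and it gives the Fibonacci inequality
of Bras-Amor\'os with coefficient $\frac34$ in every genus. The proof
partitions the semigroups into Boolean cubes and charges the decreasing
part of each cube to a family of sets with a missing sum. A correlation
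inequality bounds the total weight of these sets. The numerical inputs are
the published values of $n_g$ for $g\le77$ and two entries of a table of
Zhao. The same estimates give an explicit threshold, $g\ge7200$, for the
full inequality $n_g\ge n_{g-1}+n_{g-2}$. We do not prove that inequality
below the threshold.
\end{abstract}
\maketitle

\section{Introduction}

A numerical semigroup is a subset $S\subseteq\N$ that contains $0$, is
closed under addition, and omits only finitely many integers, its gaps.
The genus is the number of gaps, the Frobenius number $F$ is the largest
integer outside $S$, and the multiplicity $m$ is the least positive element
of $S$. Let $n_g$ count the semigroups of genus $g$.
Bras-Amor\'os~\cite{Bras} conjectured that
\begin{equation}\label{eq:fib}
 n_g\ge n_{g-1}+n_{g-2}\qquad(g\ge2).
\end{equation}
The weak form $n_{g+1}\ge n_g$ was recently proved by Liu~\cite{Liu}, with
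computer assistance. We show that the sequence grows by a fixed factor at
every step.

\begin{theorem}\label{thm:main}
For every integer $g\ge1$, one has $n_{g+1}\ge\frac32n_g$.
\end{theorem}

Two applications of the theorem, with $n_0=n_1=1$ and $n_2=2$, give
\[
 n_g\ge n_{g-1}+\tfrac34n_{g-2}\qquad(g\ge2).
\]
Zhai~\cite{Zhai} proved that $n_g\varphi^{-g}$ has a positive limit, where
$\varphi=(1+\sqrt5)/2$. The factor $\frac32$ therefore cannot be raised
beyond $\varphi=1.618\ldots$, and the difficulty in
Theorem~\ref{thm:main} lies in the genera just past the computed range.
Our estimates also confine the possible exceptions to~\eqref{eq:fib} to an
explicit interval.

\begin{theorem}\label{thm:fib}
For every integer $g\ge7200$, one has $n_g>n_{g-1}+n_{g-2}$.
\end{theorem}

Define the \emph{deficit} of a series $f$ at genus $g$ by
\[
 D_g(f)=\tfrac32[z^g]f-[z^{g+1}]f .
\]
The deficit of a family of semigroups is that of its generating series by
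genus. Section~\ref{sec:cubes} partitions the semigroups with $F>2m$ into
\emph{cubes}, each with a genus polynomial of the form $z^{g_0}(1+z)^M$.
Put $k=F-2m$. Table~\ref{tab:plan} divides all semigroups into four
families and lists the bounds we prove. The bounds have a negative sum,
which gives Theorem~\ref{thm:main} for $g\ge78$.

\begin{table}[ht]
\centering
\caption{Upper bounds for $\varphi^{-g}D_g$ when $g\ge78$.}
\label{tab:plan}
\begin{tabular}{@{}lrl@{}}
\toprule
Family & Bound & Source\\
\midrule
$k\le34$ & $-0.418$ & Proposition~\ref{prop:short}\\
$k\ge35$, $m>k$ & $0$ & Proposition~\ref{prop:low}\\
$k\ge35$, $m<k$, $M\le4$ & $0.071$ & Proposition~\ref{prop:small}\\
$k\ge35$, $m<k$, $M\ge5$ & $0.332$ & Proposition~\ref{prop:large}\\
\bottomrule
\end{tabular}
\end{table}

The last family is the hardest. Section~\ref{sec:large} charges its deficit
to sets $Y$ with $k\notin Y+Y$, and Section~\ref{sec:mass} bounds the total
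weight of those sets. Theorem~\ref{thm:fib} is proved in
Section~\ref{sec:fib}.

The sets $Y$, and the cubes with $F<3m$, are due to
Zhao~\cite[Section~3]{Zhao}. Eliahou and Fromentin~\cite{EF}
proved~\eqref{eq:fib} for the semigroups with $F<3m$. Bacher~\cite{Bacher}
and Zhu~\cite{Zhu} showed that the remaining semigroups are exponentially
rare. The words in Section~\ref{sec:mass} are Zhu's stressed words with the
last letter removed. Zhu estimates Kunz words through graph homomorphisms,
while Bacher and Liu use transfer matrices. We use instead an elementary
case of the standard comparison between negatively correlated and
independent variables. The pairing in Section~\ref{sec:small} is Bacher's
method of weakly admissible compositions, which also appears
in~\cite[Section~3]{Liu}.

We take two numerical facts from the literature without recomputing them.
The first is the list $n_1,\ldots,n_{77}$ \cite{FH,DEF,Unleaved}, which
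satisfies Theorem~\ref{thm:main} for $g\le76$ and ends with
\begin{equation}\label{eq:n77}
 n_{77}=47008818196495180 .
\end{equation}
The second is~\eqref{eq:zhao} below. All other arithmetic is specified in
the text. Throughout, intervals consist of integers, $\Fib_n$ is the
Fibonacci sequence with $\Fib_1=\Fib_2=1$, and $\preceq$ denotes
coefficientwise inequality. We fix
\[
 q=\varphi^{-1},\qquad y=0.65,\qquad \omega=q/y=0.95082\ldots .
\]

\section{Cubes and their thinnings}\label{sec:cubes}

The semigroups with $F<2m$, including $\N$, have generating series
$1/(1-z-z^2)$ \cite[Proposition~2.3]{Zhao}. For every other semigroup,
$k=F-2m$ is positive and different from $m$. Its \emph{type} is
$Y=\{i\in[0,k]:m+i\in S\}$, a member of
\[
 \A_k=\{Y\subseteq[0,k]:0\in Y,\ k\notin Y+Y\}.
\]
Pairing $i$ with $k-i$ gives $|\A_k|=3^{\lfloor(k-1)/2\rfloor}$.
For $Y\in\A_k$ put
\[
 e(Y)=k+1-|Y|,\qquad \sigma(Y)=|(Y+Y)\cap[0,k]|,\qquad
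 \gamma(Y)=e(Y)+\sigma(Y)+1 .
\]
Since $|Y|\le\sigma(Y)\le k$, we have $k+2\le\gamma(Y)\le2k+1$.
Let $\Gamma_k(z)=\sum_{Y\in\A_k}z^{\gamma(Y)}$.
Zhao~\cite[Table~1]{Zhao} computed the numbers
$\Lambda_n=(\varphi/\sqrt5)(1+\sum_{k\le n}\Gamma_k(q))$ for $n\le46$.
His entries $3.61913$ and $3.78318$ give
\begin{equation}\label{eq:zhao}
 \Lambda_{34}>3.619,\qquad \Lambda_{46}<3.7832 .
\end{equation}

The \emph{cube} $(m,k,Y)$ is the set of all semigroups with these three
data, provided that it is nonempty. To it we attach the set
\[
 Q=(m+Y+Y)\cap[0,k]\subseteq Y\setminus\{0\}.
\]

\begin{lemma}\label{lem:cube}
The cube $(m,k,Y)$ has genus polynomial $z^{m+e(Y)}(1+z)^M$, where
\[
 M=m-1-\sigma(Y)+|Q| .
\]
Its member of least genus has no gap strictly between $F-m$ and $F$.
If $m>k$, every $Y\in\A_k$ defines a cube, and $Q$ is empty.
\end{lemma}
\begin{proof}
The data determine $S$ except on the $m-1$ integers strictly between $F-m$
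and $F$. None of these is a summand in a sum of two positive elements that
is at most $F$. Closure therefore requires exactly that those lying in
$2m+Y+Y$ belong to $S$. There are $\sigma(Y)-|Q|$ of them, and the other
$M$ are free. The fixed gaps are $1,\ldots,m-1$, the $e(Y)$ gaps in
$[m,m+k]$, and $F$. If $m>k$, no sum of two positive elements lies in
$[m,m+k]$, so the only condition on $Y$ is $Y\in\A_k$.
\end{proof}

Let $Z_{m,k}(z)$ be the genus polynomial of all semigroups with given $m$
and $k$, and put
\[
 H_k(z)=\sum_{Y\in\A_k}z^{k+1+e(Y)}(1+z)^{k-\sigma(Y)}
       =\sum_{Y\in\A_k}z^{\gamma(Y)}(z+z^2)^{k-\sigma(Y)} .
\]
For $m>k$ the lemma gives $Z_{m,k}=(z+z^2)^{m-k-1}H_k$. Hence
\begin{equation}\label{eq:series}
 \sum_{g\ge0}n_gz^g=\frac{1+\sum_{k\ge1}H_k(z)}{1-z-z^2}
   +\sum_{k\ge1}\sum_{m<k}Z_{m,k}(z).
\end{equation}

When $m<k$, only some types occur. We compensate by deleting redundant
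elements. A \emph{thinning} of the cube $(m,k,Y)$ is a set
$Y'=Y\setminus R$ with $R\subseteq Q$.

\begin{lemma}\label{lem:thin}
Every thinning belongs to $\A_k$ and satisfies $e(Y')=e(Y)+|R|$ and
$\sigma(Y')\le\sigma(Y)$. For fixed $m$ and $k$, the set $Y'$ determines
$Y$ and $R$. Consequently, for real $z>0$,
\begin{equation}\label{eq:thin}
 Z_{m,k}(z)\le(z+z^2)^{m-k-1}H_k(z).
\end{equation}
\end{lemma}
\begin{proof}
The first assertion follows from $0\in Y'\subseteq Y$. Every element of
$m+Q$ is a sum of two smaller elements of $m+Y$. Thus $m+Y$ is the part of
the monoid generated by $m+Y'$ that lies in $[m,m+k]$, which recovers $Y$.
Finally,
\[
 z^{m+e(Y)}(1+z)^M=\sum_{R\subseteq Q}z^{m+e(Y')}(1+z)^{m-1-\sigma(Y)}
 \le\sum_{R\subseteq Q}z^{m+e(Y')}(1+z)^{m-1-\sigma(Y')} .
\]
On summing over cubes, each $Y'$ appears at most once.
\end{proof}

\section{A mass bound for types}\label{sec:mass}

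This section bounds $\Gamma_k$ and $H_k$ at positive arguments. Call a word
$x_1\cdots x_{k-1}$ over $\{1,2,3\}$ \emph{admissible} if
$x_i=x_j=1$ never occurs together with $x_{i+j}=3$, and if $x_{k/2}\ne1$
when $k$ is even. The case $i=j$ is included. Call it \emph{strict} if,
in addition, $x_i=x_{k-i}=1$ never occurs. Give the three letters positive
weights $a,b,c$, and weight a word by the product. Let $G_k(a,b,c)$ and
$W_k(a,b,c)$ be the total weights of the admissible and the strict words.

The positions of the ones in a strict word, together with $0$, form a set
in $\A_k$. Thus
$W_k=\sum_Ya^{|Y|-1}b^{\sigma(Y)-|Y|}(b+c)^{k-\sigma(Y)}$, and term by term
\begin{equation}\label{eq:special}
 \Gamma_k(y)=y^3W_k(y,y^2,y-y^2),\qquad H_k(z)=z^3W_k(z,z^2,z^3).
\end{equation}

\begin{lemma}\label{lem:decouple}
Consider finitely many random bits and a family of forbidden sets of bits.
Let $\mathcal E$ be the event that no forbidden set consists entirely of
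ones. Suppose that two bits $\xi,\eta$ are never both one, that the pair is
independent of the other bits, and that no forbidden set contains both.
Replacing $\xi,\eta$ by independent bits with the same means does not
decrease $\Pr(\mathcal E)$.
\end{lemma}
\begin{proof}
Given the other bits, $\mathcal E$ is impossible, certain, or one of the
events $\xi=0$, $\eta=0$, $\xi=\eta=0$. Only the last changes in
probability. If the means are $p,p'$, it rises from $1-p-p'$ to
$(1-p)(1-p')$.
\end{proof}

Put $A=a+b$, $B=b+c$, $s=a+b+c$ and $\tau=A^2(1-a^2/s^2)$. Define
\begin{equation}\label{eq:chain}
\begin{gathered}
 c_1=\frac{cs}{A(s+a)},\qquad c_{j+1}=\frac{AB}{\tau}\,\frac{c_j}{1+c_j},
 \qquad v_0=Bs,\qquad w_0=\frac{aAB}{s},\\
 v_j=AB(1+c_j),\qquad w_j=\tau(1+c_j)-AB\qquad(j\ge1),
\end{gathered}
\end{equation}
and, for $j,h\ge0$,
\begin{equation}\label{eq:u}
 u^{(j)}_0=1,\qquad u^{(j)}_{h+1}=v_ju^{(j)}_h+w_ju^{(j+1)}_h .
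\end{equation}

\begin{proposition}\label{prop:mass}
Write $k=2h+1+\epsilon$ with $\epsilon\in\{0,1\}$. The strict words with
no one before position $k/2$ have weight $B^\epsilon v_0^h$. For
$1\le i\le h$, those whose first one is at position $i$ have weight at most
$B^\epsilon w_0v_0^{i-1}u^{(1)}_{h-i}$. In particular,
$W_k(a,b,c)\le B^\epsilon u^{(0)}_h$.
\end{proposition}
\begin{proof}
A word with no one in positions $1,\ldots,h+\epsilon$ is automatically
strict. This proves the first assertion, for admissible words as well as
for strict ones. The last assertion follows from the other two, because
\eqref{eq:u} expands to
\begin{equation}\label{eq:expand}
 u^{(j)}_h=v_j^h+\sum_{i=1}^hw_jv_j^{i-1}u^{(j+1)}_{h-i}.
\end{equation}

\smallskip\noindent\emph{Removing the first one.}
Let $\ell=k-2i$ and $(a',b',c')=(aA,AB,cB)/s$. Note that $a'+b'=A$ and
$b'+c'=B$. Fix $x_i=1$ and choose the other letters independently with
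probabilities $(a,b,c)/s$. Let $\xi_n$ and $\eta_n$ indicate $x_n=1$ and
$x_n=3$. The word is admissible with first one at $i$ exactly when none of
the following sets consists of ones:
\[
 \{\xi_n\}\ (n<i),\quad\{\eta_{2i}\},\quad\{\xi_{i+l},\eta_{2i+l}\},\quad
 \{\xi_{i+l},\xi_{i+l'},\eta_{2i+l+l'}\},\quad\{\xi_{k/2}\}.
\]
Here $l$, $l'$ and $l+l'$ lie in $[1,\ell-1]$, and the last set is present
only for even $k$. Strictness adds $\{\xi_{k-i}\}$ and the sets
$\{\xi_{i+l},\xi_{i+\ell-l}\}$. No set contains both $\xi_n$ and $\eta_n$.
By Lemma~\ref{lem:decouple}, we obtain an upper bound by making all bits
independent.

Now read the values $(1,0),(0,0),(0,1)$ of $(\xi_{i+l},\eta_{2i+l})$ as a
new letter $1,2,3$ at position $l$. These values have probabilities
$(a',b',c')/s$. The conditions on these pairs say that the new word is
admissible, or strict, with parameter $\ell$. The admissible words with
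first one at $i$ therefore have weight at most
\begin{equation}\label{eq:firstG}
 as^{k-2}(B/s)^{i-1}(A/s)\,s^{1-\ell}G_\ell(a',b',c')
 =aA(Bs)^{i-1}G_\ell(a',b',c').
\end{equation}
For strict words, the condition $\xi_{k-i}=0$ gives a further factor $B/s$,
and the bound is $w_0v_0^{i-1}W_\ell(a',b',c')$. It remains to prove, for
every $k=2h+1+\epsilon$, that
\begin{equation}\label{eq:levelone}
 W_k(a',b',c')\le B^\epsilon u^{(1)}_h .
\end{equation}

\smallskip\noindent\emph{Removing strictness.}
Fix the set $T$ of positions of the threes and take out the factor
$(c'/b')^{|T|}$. Each position now has weight $a'$ if it holds a one, and
$b'$ otherwise. The three permitted states of a pair $\{n,k-n\}$ have total
weight $b'(b'+2a')=\tau$. After division by $\tau$, each member of the pair
is a one with probability $x=a'/(b'+2a')=a/(s+a)$. The remaining conditions
forbid a one in $T$ and two ones whose positions add to an element of $T$.
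Since $k\notin T$, Lemma~\ref{lem:decouple} applies to each pair. We have
$c_1=(1-x)c'/b'$, so summing over $T$ gives
\[
 W_k(a',b',c')\le\tau^h\Bigl(\frac{b'}{1-x}\Bigr)^{\epsilon}G_k(x,1-x,c_1).
\]
Put $B_*=1-x+c_1$. Then $B_*=AB/\tau$ and $b'/(1-x)=B/B_*$.

\smallskip\noindent\emph{Iteration.}
Apply the substitution $(a,b,c)\mapsto(a',b',c')$ repeatedly, starting from
$(x,1-x,c_1)$. It preserves positivity and the two sums, which here are $1$
and $B_*$. The $j$th triple is thus $(1+c_j-B_*,\,B_*-c_j,\,c_j)$. For this
triple, the quantities $Bs$ and $aA$ in~\eqref{eq:firstG} equal $v_j/\tau$
and $w_j/\tau$. Induction on $h$, using \eqref{eq:expand}
and~\eqref{eq:firstG}, shows that $\tau^hG_k\le B_*^\epsilon u^{(j)}_h$ at
the $j$th triple, for all $j\ge1$. The case $j=1$
proves~\eqref{eq:levelone}.
\end{proof}

\begin{lemma}[Numerical masses]\label{lem:numbers}
One has
\[
 \sum_{k=35}^{46}\Gamma_k(q)<0.228,\qquad
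 \sum_{k=35}^{46}\Gamma_k(y)<3.8,\qquad
 \sum_{k\ge47}\Gamma_k(y)<15.5 .
\]
\end{lemma}
\begin{proof}
The first bound follows from~\eqref{eq:zhao}. There are fewer than $3^{23}$
types with $35\le k\le46$, and $y=q^{1-\theta}$ with $0<\theta<0.105$.
H\"older's inequality bounds the second sum by
$0.228\,(3^{23}/0.228)^{0.105}<3.8$.

For the third, take $(a,b,c)=(y,y^2,y-y^2)$. By~\eqref{eq:special} and
Proposition~\ref{prop:mass}, the sum is at most
$y^3(1+y)\sum_{h\ge23}u^{(0)}_h$. Here $AB=0.697125$, $AB/\tau=80/99$ and
$c_1=14/99$. The $c_j$ decrease, and $v_j+w_j<0.8943$ for $j\ge8$. Hence
$u^{(8)}_h\le\bar u^{(8)}_h:=0.8943^h$. For $j\le7$, define
$\bar u^{(j)}_h\ge u^{(j)}_h$ by~\eqref{eq:u}, using the upper bounds
$\bar v_j,\bar w_j$ in Table~\ref{tab:chain}.

\begin{table}[ht]
\centering
\caption{The constants~\eqref{eq:chain} at $y=0.65$ and the totals $T_j$,
all rounded up.}
\label{tab:chain}
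\begin{tabular}{@{}ccccccccc@{}}
\toprule
$j$&0&1&2&3&4&5&6&7\\
\midrule
$\bar v_j$&.8450&.7958&.7670&.7484&.7358&.7267&.7201&.7151\\
$\bar w_j$&.3486&.2876&.2520&.2291&.2134&.2022&.1940&.1878\\
$T_j$&84.96&34.91&21.31&15.74&12.92&11.31&10.33&9.75\\
\bottomrule
\end{tabular}
\end{table}

The totals $T_j=\sum_{h\ge0}\bar u^{(j)}_h$ satisfy $T_8=1/0.1057$ and
$T_j=(1+\bar w_jT_{j+1})/(1-\bar v_j)$, so $T_0<85$. Iterating the
recurrence shows that $\bar u^{(0)}_0,\ldots,\bar u^{(0)}_{22}$ are at least
\begin{gather*}
 1,\ 1.19,\ 1.38,\ 1.57,\ 1.75,\ 1.92,\ 2.07,\ 2.21,\ 2.33,\ 2.43,\ 2.52,\ 2.58,\\
 2.63,\ 2.66,\ 2.67,\ 2.67,\ 2.65,\ 2.61,\ 2.57,\ 2.51,\ 2.44,\ 2.37,\ 2.29 .
\end{gather*}
Their sum exceeds $51$. Thus $\sum_{h\ge23}\bar u^{(0)}_h<34$, and
$34y^3(1+y)<15.5$.
\end{proof}

\section{Charging the large cubes}\label{sec:large}

For $M\ge0$ put
\[
 \Delta(M,j)=\frac32\binom Mj-\binom M{j+1},\qquad
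 \Delta_M(z)=\sum_j\Delta(M,j)z^j=\Bigl(\frac32-\frac1z\Bigr)(1+z)^M .
\]
The cube $(m,k,Y)$ has deficit $\Delta(M,g-m-e(Y))$. We want to share this
deficit among its thinnings, which amounts to dividing $\Delta_M$ by
$(1+z)^{|Q|}$. The exponent $L=M-|Q|$ may be negative, so we use the
following nonnegative Laurent polynomials in place of the quotient.

Let $\alpha=21/25$ and $\kappa=3/11$. For $L\ge4$, obtain $K_L$ from
$\Delta_L$ by deleting its negative terms. For $L\le3$, put
\[
 K_{-2t}=\alpha(\kappa/z)^t(z+\kappa),\qquad K_{1-2t}=(1+z)K_{-2t}
 \qquad(t\ge-1).
\]

\begin{lemma}\label{lem:kernel}
If $M\ge\max\{5,L\}$, then $\Delta_M\preceq(1+z)^{M-L}K_L$.
\end{lemma}
\begin{proof}
For $L\ge4$, multiply $\Delta_L\preceq K_L$ by $(1+z)^{M-L}$. For $L\le3$
it suffices to treat $M=5$ and $L=-2t$. The positive terms of $\Delta_5$
are $5z^2+10z^3+6.5z^4+1.5z^5$. The corresponding coefficients of
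$(1+z)^{5+2t}K_{-2t}$ are at least
\[
\begin{array}{c|cccc}
 t&z^2&z^3&z^4&z^5\\\hline
 -1&5.6&11.7&10.0&3.0\\
 0&6.4&10.6&9.5&4.4\\
 1&6.9&10.2&9.3&5.2\\
 2&7.3&10.01&9.3&5.8
\end{array}
\]
Moreover $\binom9j/\binom{11}{j+1}=(j+1)(10-j)/110\le\kappa$ for
$0\le j\le9$. Hence $(1+z)^9\preceq(\kappa/z)(1+z)^{11}$, and the
coefficients of $(1+z)^{5+2t}K_{-2t}$ are nondecreasing in $t$ for $t\ge2$.
\end{proof}

The charge received by one type will be bounded through the function
\[
 \Psi(n)=\sum_{d\in\mathbb Z}\ \max_{L\le n-d}\,[z^d]K_L .
\]

\begin{lemma}\label{lem:psi}
For every integer $n$, one has
$q^n\Psi(n)\le\max\{0.172,\ \tfrac56\omega^n\}$.
\end{lemma}
\begin{proof}
Fix $d\le2$. The coefficient $[z^d]K_L$ vanishes for $L<2d-3$. At
$L=2d-3,\,2d-2,\,2d-1$ it equals $\alpha\kappa^{1-d}$ times
$\kappa,\,1,\,1+\kappa$, and the last value is its maximum over $L\le3$.
Every term with $d\ge3$ or $L\ge4$ has $d\ge2$ and $L+d\ge6$. Summing
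geometric series gives
\[
 \Psi(3)=2.31,\quad\Psi(4)=4.55,\quad\Psi(5)=5.39,\qquad
 \Psi(n-3)=\kappa\Psi(n)\quad(n\le5).
\]
For $n\ge2$ the indices $d\le1$ contribute
$\alpha(1+\kappa)/(1-\kappa)=1.47$, and $\Psi(6)=1.47+5+3.08$. Since
$\kappa<y^3$, these values give $y^n\Psi(n)\le5/6$ for all $n\le6$. This is
the required bound in that range.

For $d\ge2$ let $\bar\Delta(L,d)=\max_{0\le L'\le L}\Delta(L',d)$, with
value zero if $L<0$. Then
\[
 \Psi(n)=1.47+\sum_{d\ge2}\bar\Delta(n-d,d)\qquad(n\ge7),
\]
and the term $d=2$ equals $5$. Pascal's rule gives
$\Delta(L,d)=\Delta(L-1,d)+\Delta(L-1,d-1)$. The last term is nonnegative
exactly when $L\le5d/2$, so
$\bar\Delta(L,d)=\Delta(\min\{L,\lfloor5d/2\rfloor\},d)$ for $L\ge0$.
We obtain
\[
\begin{array}{r|rr|c}
 n_*&\Psi(n_*)&\Psi(n_*+1)&\text{bound for }q^n\Psi(n)\\\hline
 7&11.47&17.97&0.4\\
 13&152.47&227.47&0.3\\
 21&5063.47&8018.47&0.21\\
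 28&121972.47&194264.97&0.172
\end{array}
\]
Pascal's rule also gives
$\bar\Delta(L,d)\le\bar\Delta(L-1,d)+\bar\Delta(L-1,d-1)$ for $d\ge3$.
Hence $\Psi(n)\le\Psi(n-1)+\Psi(n-2)$ for $n\ge9$. As $q+q^2=1$, each bound
in the last column extends from $n=n_*,n_*+1$ to all $n\ge n_*$. Finally,
$\frac56\omega^{12}>0.4$, $\frac56\omega^{20}>0.3$ and
$\frac56\omega^{27}>0.21$.
\end{proof}

\begin{proposition}\label{prop:large}
For $g\ge78$, the cubes with $k\ge35$, $m<k$ and $M\ge5$ have total deficit
at most $0.332\varphi^g$.
\end{proposition}
\begin{proof}
Take such a cube and put $L=M-|Q|=m-1-\sigma(Y)$. By
Lemma~\ref{lem:kernel}, its deficit is at most the sum, over its thinnings
$Y'$, of
\[
 [z^d]K_L,\qquad d=g-m-e(Y').
\]
Lemma~\ref{lem:thin} gives $L+d\le g-\gamma(Y')$. For fixed $k$ and $Y'$,
the index $d$ determines $m$, and therefore the cube. The total deficit is
thus at most
\[
 \sum_{k\ge35}\sum_{Y'\in\A_k}\Psi(g-\gamma(Y')).
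\]
Write $\gamma=\gamma(Y')\ge k+2$. Lemma~\ref{lem:psi} and $g\ge78$ give
\[
 q^g\Psi(g-\gamma)\le q^\gamma\max\{0.172,\ \tfrac56\omega^{78-\gamma}\}.
\]
If $k\ge47$, the second entry is at least $\frac56\omega^{29}>0.172$, so
the right side equals $\frac56\omega^{78}y^\gamma$. If $35\le k\le46$, the
second entry is at least $\frac56\omega^{41}>0.105$, so the right side is
at most $\frac56\omega^{78}y^\gamma+0.07q^\gamma$. Since
$\omega^{78}<0.0196$, Lemma~\ref{lem:numbers} bounds the normalized total by
\[
 \tfrac56(0.0196)(3.8+15.5)+(0.07)(0.228)<0.332 .\qedhere
\]
\end{proof}

\section{The small cubes}\label{sec:small}

We count the cubes with $M\le4$ through their members of least genus.
The \emph{Kunz word} of a semigroup is $x_1\cdots x_{m-1}$, where $j+mx_j$
is its least element congruent to $j$ modulo $m$. This word of positive
integers determines the semigroup, and its letters sum to the genus.

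\begin{proposition}\label{prop:small}
For $g\ge78$, any family of cubes with $m<k$ and $M\le4$ has total deficit
at most $0.071\varphi^g$.
\end{proposition}
\begin{proof}
For $M\le4$ we have
$\Delta_M\preceq\Pi:=\frac32+2z+5z^2+5z^3+\frac32z^4$. Consider the member
of least genus of a cube with $m<k$, and write $F=(d-1)m+p$ with $0<p<m$.
Then $d\ge4$ and $x_p=d$. By Lemma~\ref{lem:cube}, the letters before
position $p$ are at most $d-1$, and those after it are at most $d-2$. Since
$F$ is not a sum of two elements,
\[
 x_j+x_{p-j}\ge d\quad(0<j<p),\qquad x_j+x_{m+p-j}\ge d-1\quad(p<j<m).
\]
A pair to the left of $p$, and an optional unpaired central letter, are
counted by
\[
 P_d=\sum_{n=d}^{2d-2}(2d-1-n)z^n,\qquad C_d=1+\sum_{d/2\le n<d}z^n .
\]
To the right, $d$ is replaced by $d-1$. The total deficit is therefore at
most
\begin{equation}\label{eq:small}
 [z^g]\sum_{d\ge4}\frac{\Pi\,z^dC_dC_{d-1}}{(1-P_d)(1-P_{d-1})} .
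\end{equation}

At $z=2/3$ one has $P_d=z^d(3d-9+9z^d)$, and the following upper bounds
hold:
\[
\begin{array}{c|ccccc}
 d&3&4&5&6&\ge7\\\hline
 P_d&0.7902&0.94376&0.9462&0.8595&0.734\\
 C_d&1.4445&1.7408&1.4939&1.6256&1.593
\end{array}
\]
For $d\ge4$ and all $n$, we have $(2/3)^n[z^n]\,\Pi/(1-P_d)\le20/9$. This
is checked directly for $n\le4$. For larger $n$ it follows by induction
from $P_d(2/3)<1$.

In the $d$th summand of~\eqref{eq:small}, apply this bound to $\Pi/(1-P_d)$
if $d\le5$, and to $\Pi/(1-P_{d-1})$ if $d\ge6$. The complementary factor
has nonnegative coefficients. At $2/3$ it is less than $2.37$, $6.10$,
$1.52$ for $d=4,5,6$, and its sum over $d\ge7$ is less than $1.71$. Hence
\eqref{eq:small} is at most $26(3/2)^g$. It remains to note that
$26(3q/2)^{78}<0.071$.
\end{proof}

\section{The surplus and the final genus comparison}

The semigroups with $k\le34$ have a negative deficit, large enough to
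absorb the two preceding bounds.

\begin{proposition}\label{prop:short}
For $g\ge78$, the semigroups with $F-2m\le34$ have deficit at most
$-0.418\varphi^g$. Moreover, $n_{78}>3.6\varphi^{78}$.
\end{proposition}
\begin{proof}
By~\eqref{eq:series}, their generating series is
\[
 \frac{1+\sum_{k\le34}\Gamma_k(z)}{1-z-z^2}-V(z)+U(z),
\]
where
\[
 V=\sum_{k\le34}\sum_{Y\in\A_k}\ \sum_{0\le L<k-\sigma(Y)}
      z^{\gamma(Y)}(z+z^2)^L,\qquad
 U=\sum_{k\le34}\sum_{m<k}Z_{m,k}.
\]
The deficit of $z^\gamma/(1-z-z^2)$ is $-\frac12\Fib_{g-\gamma-2}$. Here
$\gamma\le69$, so the index is at least $7$. Binet's formula gives
$\Fib_n\ge0.9995\varphi^n/\sqrt5$ for $n\ge7$. By~\eqref{eq:zhao}, the first
term has deficit at most
\[
 -0.9995\cdot\tfrac12q^3\Lambda_{34}\,\varphi^g<-0.426\varphi^g .
\]

The polynomials $U$ and $V$ have nonnegative coefficients, and we evaluate
them at $z=3/2$. Keeping only the conditions on the pairs $\{i,k-i\}$
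in~\eqref{eq:special} gives
\[
 H:=\sum_{k\le34}H_k(z)\le z^3(1+z^2+z^3)
   \sum_{h=0}^{16}\bigl((z+z^2+z^3)^2-z^2\bigr)^h<0.02\,(z\varphi)^{78}.
\]
Since $z+z^2=15/4$, a geometric sum gives $V(z)\le4H/11$, and
\eqref{eq:thin} gives $U(z)\le16H/165$. Therefore
\[
 D_g(U-V)\le\tfrac32[z^g]U+[z^{g+1}]V
 \le\Bigl(\frac32\cdot\frac{16}{165}+\frac23\cdot\frac4{11}\Bigr)
     0.02\,\varphi^g<0.008\varphi^g .
\]
The same estimates give
$n_{78}\ge(0.9995\Lambda_{34}-0.08/11)\varphi^{78}>3.6\varphi^{78}$.
\end{proof}

\begin{proposition}\label{prop:low}
For $k\ge2$ and every $g$, one has $D_g\bigl(H_k/(1-z-z^2)\bigr)\le0$.
\end{proposition}
\begin{proof}
We have $-2D_g(f)=[z^{g+1}](2-3z)f$, and
\[
 \frac{(2-3z)(1+z)}{1-z-z^2}=2+z+\frac{z^3}{1-z-z^2},\qquad
 \frac{2-3z}{1-z-z^2}=2-z+z^2+\frac{z^4}{1-z-z^2}.
\]
The term of a type $Y$ thus has positive deficit only when $\sigma(Y)=k$
and $k+1+e(Y)=g$, and then its deficit is $1/2$. In that case $1\in Y$. The
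term of $Y\setminus\{1\}$ begins with $z^{g+1}$, so it has deficit $-1$.
The map $Y\mapsto Y\setminus\{1\}$ is injective on these types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The published values cover $1\le g\le76$. For $g=77$,
Proposition~\ref{prop:short} and~\eqref{eq:n77} give
$n_{78}>7.2\cdot10^{16}>\frac32n_{77}$. For $g\ge78$, adding the four
bounds in Table~\ref{tab:plan} gives
\[
 \tfrac32n_g-n_{g+1}\le(-0.418+0.071+0.332)\varphi^g<0 .\qedhere
\]
\end{proof}

\section{An explicit threshold for the Fibonacci inequality}\label{sec:fib}

This section uses only Section~\ref{sec:cubes} and
Proposition~\ref{prop:mass}, with $(a,b,c)=(z,z^2,z^3)$. Thus $A=z+z^2$,
$B=z^2+z^3$, and we write
\[
 v=v_0=z^3+2z^4+2z^5+z^6 .
\]
The positive root $\zeta$ of $v=1$ satisfies $0.6599<\zeta<0.66$. It also
governs the lower bounds of Bacher and Zhu for stressed
words~\cite{Bacher,Zhu}. We write $t^+=\max\{t,0\}$.

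For a semigroup with $m\le k+1$, put $p=k-m\in\{-1,1,2,\ldots\}$. Let $i$
be the least positive element of its type if there is one below $k/2$, and
let $i=\lceil k/2\rceil$ otherwise. Put $\ell=k-2i\ge-1$. Let
$X_{p,\ell,i}(z)$ be the genus polynomial of the semigroups with these
parameters, and set $i_0=1+\max\{p,\ell,0\}$.

\begin{lemma}\label{lem:stable}
If $i\ge i_0$, then $X_{p,\ell,i+1}=vX_{p,\ell,i}$.
\end{lemma}
\begin{proof}
Here $m=2i+\ell-p$ exceeds both $p$ and $i+\ell$, and $F=3m+p$. The Kunz
letters are at most $4$ in positions up to $p$, at most $3$ elsewhere, and
at least $2$ before position $i$. Any such word defines a set that contains
$0$ and all integers above $F$, and is closed under adding $m$. The set is
counted exactly when it omits $F$, contains $m+i$ if $\ell\ge1$, and is
closed under sums of two nonmultiples of $m$. A sum of this kind that is at
most $F$ has the form
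\[
 (m+i+l)+(m+i+l')=F-(\ell-l-l'),\qquad l,l'\ge0 .
\]
The conditions therefore involve only three blocks of the word: the first
$p^+$ letters, the positions $[i,i+\ell]$, and the last $(\ell^+-p)^+$
letters. As conditions on these blocks, they do not depend on $i$. The
blocks are separated by $i-1-p^+$ free letters from $\{2,3\}$ and by
$i-i_0$ free letters from $\{1,2,3\}$. Increasing $i$ adds one free letter
of each kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
Put $R_p=\sum_\ell X_{p,\ell,i_0}$ and
$E_p=\sum_\ell\sum_{i<i_0}X_{p,\ell,i}$, and let
\[
 R=R_{-1}+(1-A)\sum_{p\ge1}R_p,\qquad E=E_{-1}+(1-A)\sum_{p\ge1}E_p .
\]
By~\eqref{eq:series} and Lemma~\ref{lem:stable},
\begin{equation}\label{eq:difference}
 n_g-n_{g-1}-n_{g-2}=[z^g]\Bigl(E+\frac R{1-v}\Bigr)\qquad(g\ge2).
\end{equation}

\smallskip\noindent\emph{Convergence.}
For $z>0$, Proposition~\ref{prop:mass} gives
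$X_{-1,\ell,i}\le\beta_\ell v^{i-1}$, where $\beta_{-1}=z^3$,
$\beta_0=z^3B$ and $\beta_{2h+1+\epsilon}=z^3w_0B^\epsilon u^{(1)}_h$.
If $1\le p\le m$, thinning removes only elements that are at least
$m\ge k/2$, so it preserves $i$. The proof of~\eqref{eq:thin} then gives
\begin{equation}\label{eq:refined}
 X_{p,\ell,i}(z)\le A^{-p-1}X_{-1,\ell,i}(z).
\end{equation}
If $p>m$, every pair $(\ell,i)$ with $\ell+2i=k$ has $i\le p<i_0$. All
these pairs contribute to $E_p$, and by~\eqref{eq:thin} the
inequality~\eqref{eq:refined} holds after summing over them. Whenever
$v>1$, it follows that
\[
 \max\{R_p,\ (v-1)E_p\}\le A^{-p-1}v^{p^+}\Theta,\qquad
 \Theta=\sum_{\ell\ge-1}\beta_\ell v^{\ell^+}.
\]

Evaluate at $\rho=0.662$. Here $A=1.100244$ and, to six places,
$v=1.012686$, $AB=0.801375$, $\tau=0.936102$ and $c_1=0.178632$. Let
$t_1,\ldots,t_{11}$ be
\[
 64000,\ 6400,\ 1720,\ 710,\ 380,\ 240,\ 171,\ 134,\ 113,\ 100,\ 93,
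\]
and let $t_j=90$ for $j\ge12$. Substitution in~\eqref{eq:chain} gives
$1+v^2(v_jt_j+w_jt_{j+1})\le t_j$ for $1\le j\le12$. The inequality
persists for larger $j$ because $c_j$ decreases. Induction on partial sums
now gives $\sum_hv^{2h}u^{(1)}_h\le t_1$. Thus
\[
 \Theta\le\rho^3\bigl(1+B+w_0v(1+Bv)t_1\bigr)<13000 .
\]
Write $\|f\|=\sum_n|[z^n]f|\rho^n$. Since $1+(1+A)v/(A(A-v))<24$ and
$1/(v-1)<79$,
\begin{equation}\label{eq:norms}
 \|E\|+2\|R\|<81\cdot24\cdot13000<2.6\cdot10^7 .
\end{equation}

\smallskip\noindent\emph{The sign of the main term.}
At $z=\zeta$, Lemma~\ref{lem:stable} and~\eqref{eq:refined} give
$R_p\le A^{-p-1}R_{-1}$. Since $A(\zeta)>1$,
\[
 R(\zeta)\ge\Bigl(1-\frac1{A(\zeta)}\Bigr)R_{-1}(\zeta)
 \ge\Bigl(1-\frac1{\zeta+\zeta^2}\Bigr)(\zeta^3+\zeta^5+\zeta^6)>0.043 .
\]

\smallskip\noindent\emph{Extraction of coefficients.}
Let $\pi_n=\zeta^n[z^n](1-v)^{-1}$, which is zero for $n<0$. For $n\ge1$ it
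is a fixed convex combination of $\pi_{n-3},\ldots,\pi_{n-6}$. By the
renewal theorem its limit is $\pi_\infty=1/(\zeta v'(\zeta))>0.24$. For
$n\ge0$ and $3\le j\le8$, the term $\pi_{n+j}$ is a convex combination of
$\pi_{n-5},\ldots,\pi_n$ in which $\pi_n$ has weight $\pi_j$. The least of
these weights is $\pi_6=2\zeta^6>1/7$. Every eight steps, the range of six
consecutive terms therefore shrinks by a factor of at most $6/7$. Hence
$|\pi_n-\pi_\infty|\le(6/7)^{\lfloor n/8\rfloor}$ for $n\ge0$, and
$|\pi_n-\pi_\infty|\le2(\zeta/\rho)^n$ for every integer $n$.

Convolving with $R$ and using \eqref{eq:difference} and~\eqref{eq:norms},
we obtain
\[
 n_g-n_{g-1}-n_{g-2}\ge\pi_\infty R(\zeta)\zeta^{-g}
   -(\|E\|+2\|R\|)\rho^{-g}
 >0.01\,\zeta^{-g}-2.6\cdot10^7\rho^{-g}.
\]
This is positive for $g\ge7200$, because
$(0.662/0.66)^{7200}>2.8\cdot10^9$.
\end{proof}

\section{Concluding remarks}

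We have not proved~\eqref{eq:fib} in every genus. Any exception has
$g<7200$, and there the inequality can fail by at most $n_{g-2}/4$.

Extending Zhao's table or sharpening Proposition~\ref{prop:mass} would
allow a ratio closer to $\varphi$. The charging argument cannot reach
$\varphi$ itself, because the surplus in Proposition~\ref{prop:short}
vanishes at that ratio. A proof of the full conjecture along these lines
would also have to use the increasing parts of the cubes, which
Section~\ref{sec:large} discards.

\end{document}
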